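\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GK}{GKdim}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

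\title{The subalgebra membership problem for Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a differential operator with polynomial coefficients lies in the algebra generated by finitely many others. More precisely, the $n$th Weyl algebra contains a finitely generated subalgebra with undecidable membership problem when $n\ge2$, and also when $n=1$ in odd characteristic. The same holds for most enveloping algebras, including those of $\fsl_2$ and of the Heisenberg algebra in characteristic zero.

For finitely generated domains with a polynomial identity over an algebraically closed field, we find the exact threshold. In PI degree at most two, membership is decidable and all finitely generated subalgebras are undistorted. In PI degree at least three, membership is undecidable and distortion admits no computable bound.
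\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $A$ be a finitely generated associative algebra over a field $k$. Whenever algorithms are discussed, $k$ is assumed computable. The \emph{subalgebra membership problem} for $A$ asks for an algorithm that decides, given $f,a_1,\dots,a_r\in A$, whether $f$ lies in the subalgebra generated by the $a_i$.

For commutative algebras, elimination provides such an algorithm~\cite{SS88}. On the other hand, Umirbaev proved that there is none for free associative algebras~\cite{Umi93}, nor for differential subalgebras of differential polynomial algebras with at least two derivations~\cite{Umi16}. Weyl algebras and enveloping algebras are much closer to the commutative case. They are Noetherian domains of polynomial growth, their associated graded rings are polynomial rings, and membership in their one-sided and two-sided ideals is decided by Gr\"obner bases~\cite{AL88,KRW90}. As far as we know, it has remained open whether membership in their subalgebras is decidable too. We show that it is not.

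\medskip\noindent\textbf{Weyl algebras and enveloping algebras.}
Call a finitely generated subalgebra $B\subset A$ \emph{nonrecursive} if there are elements $\tau,z\in A$ for which the set
\[
\{m\in\Z_{\ge0}\mid \tau^mz\in B\}
\]
is not recursive. Membership in the single subalgebra $B$ is then undecidable. We write $A_n(k)=k\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ for the $n$th Weyl algebra.

\begin{thmA}
Let $k$ be a field of characteristic $p\ge0$, and let $n\ge1$.
\begin{itemize}
\item[(i)] If $n\ge2$ or $p\ge3$, then $A_n(k)$ contains a nonrecursive subalgebra.
\item[(ii)] If $n=1$ and $p=2$, then the subalgebra membership problem for $A_n(k)$ is decidable.
\end{itemize}
\end{thmA}

In characteristic zero, our subalgebra is defined over the rationals and lies in $A_1(k)[t]$. Thus the problem is already undecidable for ordinary differential operators that depend polynomially on one parameter.

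\begin{thmB}
Let $\fg$ be a nonabelian finite-dimensional Lie algebra over an algebraically closed field of characteristic $p\ge0$. Then $U(\fg)$ contains a nonrecursive subalgebra in each of the following cases:
\begin{itemize}
\item[(i)] $p=0$, and $\fg$ is not of the form $ky\ltimes V$ with $V$ abelian and $\ad y$ invertible on $V$;
\item[(ii)] $p\ge3$.
\end{itemize}
\end{thmB}

Case~(i) includes all non-solvable and all nonabelian nilpotent Lie algebras.

\medskip\noindent\textbf{Distortion and polynomial identities.}
A finitely generated subalgebra $B\subset A$ carries two degree functions, one from its own generators and one from those of $A$. It is \emph{undistorted} if they agree up to a bounded factor. Bahturin and Olshanskii~\cite{BO11} proved that this is always the case when $A$ is commutative, and that it fails for the free algebras of certain proper varieties. They also related distortion to membership. In particular, the distortion of the nonrecursive subalgebras constructed here is not bounded by any computable function; see~\S\ref{sec:dist}.

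In positive characteristic, Weyl algebras and enveloping algebras satisfy a polynomial identity, that is, they are PI algebras. Recall that a prime PI algebra has a central simple ring of fractions, of dimension $d^2$ over its center, and that $d$ is called its \emph{PI degree}. It turns out that the commutative behavior persists exactly up to $d=2$.

\begin{thmC}
Let $A$ be a finitely generated prime PI algebra over $k$, of PI degree $d$.
\begin{itemize}
\item[(i)] If $d\le2$, then the subalgebra membership problem for $A$ is decidable, and every finitely generated subalgebra of $A$ is undistorted.
\item[(ii)] If $d\ge3$, $\GK A\ge2$, and $k$ is algebraically closed, then $A$ contains a nonrecursive subalgebra.
\end{itemize}
In particular, if $A$ is a domain and $k$ is algebraically closed, then the subalgebra membership problem for $A$ is decidable iff $d\le2$.
\end{thmC}

\medskip\noindent\textbf{Counter machines and conductors.}
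The source of undecidability is a problem of commutative algebra. Membership in a finitely generated module over one commutative algebra is decidable. Membership in a sum $W$ of two such modules, over different subalgebras, is not: it encodes a Minsky machine~\cite{Min61}, written as a piecewise affine iteration in the manner of Conway~\cite{Con72}.

Such sums occur in noncommutative algebras, because an element $b$ may act nontrivially in the middle of a product $y\,b^m\,y'$ and trivially at both ends. This way of simulating machines in triangular algebras is familiar from the work of Kharlampovich and Sapir on word problems in varieties; see~\cite{KS95}.

The algebras in Theorems~A and~B have no zero divisors, so the simulation can only take place in a quotient. A halting computation then produces the desired element up to an error, whose degree has no computable bound. Our task is to find finitely many extra generators that produce all possible errors and do not disturb the simulation. In characteristic zero we use a grading, and the errors come from a third middle position, at which the subalgebra acts through a much larger ring. For PI algebras we construct a conductor, using Razmyslov's observation that alternating expressions absorb traces~\cite{Raz74}.

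The simulation needs one end position and two middle positions, which explains the bound $d\ge3$. For $d=2$ we show instead that the square of the commutator ideal of any subalgebra is a finite module over a ring of traces and determinants. For two generic matrices, the commutator ideal itself is known to be a module over the trace ring~\cite{FHL81}, and generic $2\times2$ matrices are well understood in characteristic zero; see~\cite{DF04}. We give a direct argument that is valid in every characteristic.

\medskip\noindent\textbf{Remaining cases.}
We do not settle the problem for $A_1(k)$ in characteristic zero, which is the only Weyl algebra not covered by Theorem~A. We also leave open the Lie algebras excluded in Theorem~B(i), and the general case of prime PI algebras with $d\ge3$ and $\GK A=1$.

\medskip\noindent\textbf{Organization.}
The commutative results, positive and negative, are collected in~\S\ref{sec:prelim}. The characteristic zero parts of Theorems~A and~B are proved in~\S\ref{sec:skew}. In~\S\ref{sec:three} we prove Theorem~C(ii) and the undecidability statements in positive characteristic. Theorems~C(i) and~A(ii) are proved in~\S\ref{sec:two}.

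\section{Degree functions and counter machines}\label{sec:prelim}
Algebras are associative and unital, and subalgebras contain $1$. If $C$ is a subalgebra of an algebra and $G$ is a subset, then $CG$ denotes the $k$-span of the products $cg$ with $c\in C$ and $g\in G$.

\subsection{Membership and distortion}\label{sec:dist}
Fix finite generating sets of $A$ and of a subalgebra $B$. For $f\in A$, let $\deg_Af$ be the least degree of a noncommutative polynomial expressing $f$ in the generators, and define $\deg_B$ similarly. The \emph{distortion} of $B$ is the function
\[
m\mapsto\max\{\deg_Bf\mid f\in B,\ \deg_Af\le m\},
\]
and $B$ is undistorted if this function is $O(m)$.

In all the algebras of Theorems~A--C, linear dependence is decidable, by means of a PBW basis or an embedding into matrices over a finitely generated commutative algebra. A computable bound on the distortion would therefore reduce membership in $B$ to finite-dimensional linear algebra; compare~\cite[Theorem~1]{BO11}. Hence a nonrecursive subalgebra admits no such bound. Note also that a nonrecursive subalgebra of $A$ remains nonrecursive in any algebra containing $A$.

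\subsection{Modules over one commutative subalgebra}
Let $M$ be a finite module over a finitely generated commutative algebra $C$, and fix generators of both. The degree of an element of $M$ is the least $m$ such that it is a combination of the generators with coefficients of degree at most $m$.

\begin{lem}\label{lem:comm}
Let $C'\subset C$ be a finitely generated subalgebra, and $M'\subset M$ a finitely generated $C'$-submodule.
\begin{itemize}
\item[(i)] From presentations of $C,M$ and generators of $C',M'$, one can compute presentations of $C',M'$, and decide membership in them.
\item[(ii)] An element of $C'$ (resp.\ $M'$) of degree at most $m$ in $C$ (resp.\ $M$) has degree $O(m)$ in $C'$ (resp.\ $M'$).
\end{itemize}
\end{lem}
\begin{proof}
For algebras, (i) is elimination as in~\cite{SS88}, and (ii) is the theorem of~\cite{BO11} that finitely generated subalgebras of finitely generated commutative algebras are undistorted. For modules, apply these results to the inclusion $C'\oplus M'\subset C\oplus M$ of square-zero extensions. These are graded algebras, and the relations of degree one present $M'$.
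\end{proof}

\subsection{Sums of modules over two subalgebras}
For a finite set $Q$, let $D:=k[t]^Q$ be the product algebra, with primitive idempotents $e_q$, $q\in Q$. We embed $k[t]$ diagonally in $D$.

\begin{prop}\label{prop:machine}
There exist a finite set $Q$, elements $u_1=t$ and $u_2,w_0\in tD$, and finite subsets $G_1,G_2\subset tD$ with the following property. If
\[
W:=k[u_1]G_1+k[u_2]G_2,
\]
then the set $\{m\ge0\mid t^mw_0\in W\}$ is not recursive.
\end{prop}
\begin{proof}
By~\cite{Min61}, there is a deterministic machine with two counters for which the set of initial counter values leading to a halt is not recursive. Let $Q_0$ be its set of states, $q_0$ the initial state and $q_\infty$ the halting state. Encode the counter values $(i,j)$ by the integer $2^i3^j$. For $\ell\in\{2,3\}$, an increment instruction becomes the rule $(q,m)\to(q',\ell m)$. An instruction that tests and decrements a counter becomes the rules
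\[
(q,\ell m)\to(q',m),\qquad (q,\ell m+b)\to(q'',\ell m+b)\quad(0<b<\ell).
\]
We obtain finitely many rules of the form
\[
\rho\colon\ (q,am+b)\to(q',a'm+b'),\qquad m\ge0,
\]
with $a,a'\ge1$ and $b,b'\ge0$. They give every pair in $Q_0\times\Z_{\ge0}$ exactly one successor, except for the pairs $(q_\infty,m)$, which have none. Say that a pair \emph{halts} if its orbit is finite and ends in the state $q_\infty$. The set of $m$ such that $(q_0,m)$ halts is not recursive.

Form $Q$ by adding to $Q_0$ two elements $\rho_-,\rho_+$ for each rule $\rho$. Let $u_2$ have component $t^a$ at $\rho_-$, component $t^{a'}$ at $\rho_+$, and component $t$ at each element of $Q_0$. Set
\[
G_1':=\{e_{q_\infty}\}\cup\{e_{\rho_-}-t^be_q,\ e_{\rho_+}-t^{b'}e_{q'}\}_\rho,
\qquad
G_2':=\{e_{\rho_-}-e_{\rho_+}\}_\rho,
\]
and $W_0:=k[t]G_1'+k[u_2]G_2'$. Then
\begin{equation}\label{equ:step}
u_2^m(e_{\rho_-}-e_{\rho_+})\equiv t^{am+b}e_q-t^{a'm+b'}e_{q'}\pmod{k[t]G_1'}.
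\end{equation}
If $(q,m)$ halts, summing~\eqref{equ:step} along its orbit shows that $t^me_q\in W_0$.

Conversely, $D/k[t]G_1'$ has the basis $t^me_q$, where $q\in Q_0\setminus\{q_\infty\}$ and $m\ge0$. Consider the linear form that takes the value $0$ on $t^me_q$ if $(q,m)$ halts, and the value $1$ otherwise. A pair halts iff its successor does, so this form vanishes on $W_0$ by~\eqref{equ:step}. Thus $t^me_{q_0}\in W_0$ iff $(q_0,m)$ halts, and we may take $G_i:=tG_i'$ and $w_0:=te_{q_0}$.
\end{proof}

We fix these data for the rest of the paper. The next example is the model for both of our constructions.

\begin{exam}\label{exam:model}
In $M_4(D)$, with matrix units $e_{ij}$, $0\le i,j\le3$, consider the subalgebra $B$ generated by $u_ie_{ii}$, $e_{i3}$ and $ge_{0i}$, for $i=1,2$ and $g\in G_i$. The only words that can have a nonzero $(0,3)$ entry are
\[
(ge_{0i})(u_ie_{ii})^m\,e_{i3}=u_i^mg\,e_{03}.
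\]
Hence $we_{03}\in B$ iff $w\in W$, and $B$ is nonrecursive.
\end{exam}

\section{Skew polynomial rings}\label{sec:skew}
In this section, $k$ has characteristic zero. Let $S:=k[\theta,t]$, pick $h\in\{1,t\}$, and let $\sigma$ be the automorphism of $S$ given by $\sigma(t)=t$ and $\sigma(\theta)=\theta+h$. The skew polynomial ring $S[x;\sigma]=\bigoplus_{j\ge0}Sx^j$ is defined by $xf=\sigma(f)x$ for $f\in S$. We grade it by the degree in $x$.

\begin{thm}\label{thm:skew}
The algebra $S[x;\sigma]$ contains a nonrecursive subalgebra.
\end{thm}

\subsection{Restriction to lines}
For $\alpha\in k$, let $\ev_\alpha\colon S\to k[t]$ be the substitution $\theta\mapsto\alpha h$. Then $\ev_\alpha\circ\,\sigma=\ev_{\alpha+1}$. Pick rational numbers $\alpha_q$, $q\in Q$, that are distinct modulo $\Z$, and set
\[
\ev:=(\ev_{\alpha_q})_{q\in Q}\colon S\to D,\qquad \eta:=\prod_{q\in Q}(\theta-\alpha_qh).
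\]
The kernel of $\ev$ is $\eta S$. We also set
\[
\pi:=\prod_{j\in\{0,6,7,17\}}\sigma^{-j}(\eta),\qquad
\omega:=\prod_{j\in\{9,10,11\}}\sigma^{-j}(\eta).
\]
Thus $\ev(\sigma^j\pi)=0$ for $j=0,6,7,17$, and $\ev(\sigma^j\omega)=0$ for $j=9,10,11$. Every component of $\ev(\omega)$ is nonzero, so $\ev(\omega)$ is not a zero divisor in $D$.

Let $\Sigma:=\{\alpha_q+j\mid q\in Q,\ j=0,6,7,17\}$ and $M:=\#\Sigma$. Given polynomials $p_\alpha\in t^Mk[t]$ for $\alpha\in\Sigma$, the Lagrange polynomial
\[
f:=\sum_{\alpha\in\Sigma}p_\alpha\prod_{\beta\in\Sigma\setminus\{\alpha\}}\frac{\theta-\beta h}{(\alpha-\beta)h}
\]
lies in $S$ and satisfies $\ev_\alpha(f)=p_\alpha$ for all $\alpha\in\Sigma$. Let $\iota\colon D\to D$ be the injective homomorphism given by $t\mapsto t^M$ in each component. By interpolation, each $g\in tD$ has a lift $\tilde g\in S$ with $\ev(\tilde g)=\iota(g)$, and there is $b\in S$ with
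\[
\ev(b)=\ev(\sigma^{17}b)=0,\qquad \ev(\sigma^6b)=\iota(u_1),\qquad \ev(\sigma^7b)=\iota(u_2).
\]
The subalgebra $B_0:=k[b,\pi,t\pi]\subset S$ then satisfies
\begin{equation}\label{equ:slots}
\ev(B_0)=\ev(\sigma^{17}B_0)=k,\qquad \ev(\sigma^{5+i}B_0)=\iota(k[u_i])\quad(i=1,2).
\end{equation}
The shift by $8$ behaves quite differently.

\begin{lem}\label{lem:finite}
The ring $S$ is a finite module over the subalgebra $C$ generated by $B_0$ and $\sigma^8(B_0)$.
\end{lem}
\begin{proof}
The sets $\{0,6,7,17\}$ and $\{-8,-2,-1,9\}$ are disjoint, so $\pi$ and $\sigma^8\pi$ have no common factor. If $h=t$, they are homogeneous forms in $\theta,t$ with no common zero other than the origin, and $S$ is finite over $k[\pi,\sigma^8\pi]$.

If $h=1$, they generate the unit ideal of $k[\theta]$. As $t\pi$ and $t\sigma^8\pi$ lie in $C$, we get $t\in C[\theta]$, so that $S=C[\theta]$. Finally, $\theta$ is integral over $k[\pi]\subset C$.
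\end{proof}

\subsection{The subalgebra}
Pick generators $s_1,\dots,s_l$ of the $C$-module $S$. Let $B\subset S[x;\sigma]$ be generated by $B_0$ and the homogeneous elements
\begin{equation}\label{equ:gens}
\omega\tilde gx^6\ \ (g\in G_1),\qquad
\omega\tilde gx^7\ \ (g\in G_2),\qquad
\omega\eta s_jx^8\ \ (1\le j\le l),\qquad
x^9,\ x^{10},\ x^{11}.
\end{equation}

\begin{lem}\label{lem:test}
Let $w\in D$ and $f\in S$ satisfy $\ev(f)=\iota(w)$. Then $\omega fx^{17}\in B$ iff $w\in W$.
\end{lem}
\begin{proof}
For $f_0,f_1\in B_0$ we have
\[
f_0\,(\omega\eta s_jx^8)\,f_1\,x^9=\omega\eta s_jf_0\,\sigma^8(f_1)\,x^{17}.
\]
The products $f_0\sigma^8(f_1)$ span $C$, so $\omega\eta Sx^{17}\subset B$.

Suppose $w\in W$, say $w=\sum_{i}\sum_{g\in G_i}p_{i,g}(u_i)g$ for polynomials $p_{i,g}$. Then $B$ contains
\[
\sum_{i,g}(\omega\tilde gx^{5+i})\,p_{i,g}(b)\,x^{12-i}=\omega f'x^{17},
\qquad\text{where } f':=\sum_{i,g}\tilde g\,p_{i,g}(\sigma^{5+i}b).
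\]
We have $\ev(f')=\iota(w)$. Thus $f-f'\in\eta S$, and $\omega fx^{17}\in B$.

For the converse, note that the generators~\eqref{equ:gens} have degrees between $6$ and $11$. A word of degree $17$ therefore involves exactly two of them. Hence the component of degree $17$ of the graded algebra $B$ is spanned by the elements
\[
f_0\,(yx^j)\,f_1\,(y'x^{17-j})\,f_2=f_0\,y\,\sigma^j(f_1)\,\sigma^j(y')\,\sigma^{17}(f_2)\,x^{17},
\]
where $f_0,f_1,f_2\in B_0$, and $yx^j$ and $y'x^{17-j}$ belong to~\eqref{equ:gens}. Apply $\ev$ to the coefficient of $x^{17}$. If $j\ge9$, the result is zero, since $\omega$ divides $y'$. If $j=8$, it is zero, since $\eta$ divides $y$. If $j=5+i$ with $i=1,2$, it lies in $\ev(\omega)\,\iota(k[u_i]G_i)$ by~\eqref{equ:slots}.

Thus $\omega fx^{17}\in B$ implies $\ev(\omega)\iota(w)\in\ev(\omega)\iota(W)$, and hence $w\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
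Set $\tau:=t^M$ and $z:=\omega\tilde w_0x^{17}$. By Lemma~\ref{lem:test}, we have $\tau^mz\in B$ iff $t^mw_0\in W$. We conclude by Proposition~\ref{prop:machine}.
\end{proof}

\subsection{Weyl algebras and enveloping algebras}
Write $\aff$ for the nonabelian Lie algebra of dimension two, and $\fh$ for the Heisenberg algebra of dimension three.

\begin{cor}\label{cor:charzero}
Each of $A_1(k)[t]$, $U(\aff\oplus k)$, $U(\fh)$ and $U(\fsl_2)$ contains a nonrecursive subalgebra.
\end{cor}
\begin{proof}
The ring $S[x;\sigma]$ is generated by $\theta,x,t$, subject to the relations that $t$ is central and $[x,\theta]=hx$. For $h=1$, it equals $U(\aff\oplus k)$. It maps to $A_1(k)[t]$ by
\[
(\theta,x,t)\mapsto(x_1\partial_1,\ \partial_1,\ t),
\]
and, in terms of the standard basis $E,H,F$, to $U(\fsl_2)$ by
\[
(\theta,x,t)\mapsto(-H/2,\ E,\ H^2+2EF+2FE).
\]
For $h=t$, it maps to $U(\fh)$ by $(\theta,x,t)\mapsto(YX,\ X,\ [X,Y])$, where $X,Y$ generate $\fh$. In each case, the leading forms of the three images for the PBW filtration are algebraically independent. The maps are therefore injective, and Theorem~\ref{thm:skew} applies.
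\end{proof}

Since $A_1(k)[t]$ embeds in $A_n(k)$ for $n\ge2$, this proves Theorem~A(i) in characteristic zero.

\begin{proof}[Proof of Theorem~B(i)]
By Corollary~\ref{cor:charzero} and the PBW theorem, it suffices to find $\fsl_2$, $\fh$ or $\aff\oplus k$ inside $\fg$. If $\fg$ is not solvable, a Levi subalgebra contains $\fsl_2$.

Assume $\fg$ is solvable. Its nilradical $V$ contains $[\fg,\fg]$ and consists of the $\ad$-nilpotent elements. If $V$ is not abelian, pick a noncentral element $X$ of its second center, and $Y\in V$ with $[X,Y]\ne0$. These generate a copy of $\fh$.

Now assume $V$ is abelian, so that $V\ne\fg$. For $y\notin V$, the operator $\ad y$ is not nilpotent on $V$, so it has an eigenvector in $V$ with nonzero eigenvalue. If it also kills a nonzero vector of $V$, these two vectors and $y$ span a copy of $\aff\oplus k$. Otherwise, every $y\notin V$ acts invertibly on $V$. By Lie's theorem, $\fg$ has a common eigenvector in $V$, and the kernel of its weight is then contained in $V$. Thus $V$ has codimension one, which is the excluded case.
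\end{proof}

\section{Algebras of PI degree at least three}\label{sec:three}
The field $k$ is now arbitrary. Let $\Lambda$ be a prime algebra that is a finite module over its center $Z$, with $Z$ finitely generated. Let $c\in Z$ be a nonzero element such that $\Gamma:=\Lambda[1/c]$ is free over $R:=Z[1/c]$ and is an Azumaya algebra of degree $d$. Finally, let $A$ be a subalgebra with
\[
c\Lambda\subset A\subset\Lambda.
\]
Every element of $\Gamma$ lands in $c\Lambda$ after multiplication by a high power of $c$. We call a prime ideal $\fp\subset R$ a \emph{split curve} if $\dim R/\fp=1$, the image of $c$ in $R/\fp$ is transcendental over $k$, and $\Gamma\otimes_R\kappa(\fp)\simeq M_d(\kappa(\fp))$.

\begin{thm}\label{thm:azumaya}
If $d\ge3$ and there are infinitely many split curves, then $A$ contains a nonrecursive subalgebra.
\end{thm}

\subsection{Matrix units along curves}
Pick distinct split curves $\fp_q$, $q\in Q$. They are nonzero ideals, since the hypothesis forces $\dim R\ge2$. We may assume that
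\begin{itemize}
\item[(a)] the $\fp_q$ are pairwise comaximal;
\item[(b)] $R/\fp_q$ is finite over $k[c^{\pm1}]$;
\item[(c)] $\Gamma/\fp_q\Gamma\simeq M_d(R/\fp_q)$.
\end{itemize}
Indeed, $(R/\fp_q)\otimes_{k[c]}k(c)=\kappa(\fp_q)$ is a finite extension of $k(c)$, and $R/(\fp_q+\fp_{q'})$ is finite-dimensional for $q\ne q'$. After inverting $c':=cF(c)$ for a suitable nonzero polynomial $F$, conditions~(a) and~(c) therefore hold, and $R/\fp_q$ is finite over $k[c,1/c']$. This last ring is finite over $k[c',1/c']$, and $c'\Lambda\subset A$, so we may replace $c$ by $c'$.

Set $\fa:=\bigcap_q\fp_q$. Matrix units lift modulo nilpotent ideals. By~(a) and~(c), we thus find matrix units $e_{ij}$, $0\le i,j<d$, in $\Gamma/\fa^2\Gamma$. They generate this free module of rank $d^2$ by Nakayama's lemma, so
\[
\Gamma/\fa^2\Gamma=M_d(R/\fa^2).
\]

\subsection{A conductor}
For $y\in\Gamma$, let $L_y$ be left multiplication by $y$ on the free $R$-module $\Gamma$, and let $\chi(y)\in R$ be the coefficient of $s^d$ in $\det(1+sL_y)$. Pick a lift $E\in\Gamma$ of $e_{11}$. Modulo $\fa^2$ we have $\det(1+sL_E)\equiv(1+s)^d$, and hence $\chi(E)\equiv1$. For $M\gg0$, the elements
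\[
b_0:=c^ME,\qquad v:=c^{Md}
\]
therefore satisfy $b_0\in c\Lambda$ and $\chi(b_0)-v=v(\chi(E)-1)\in cZ\cap\fa^2$.

Pick algebra generators $z_j$ of $R$. By~(b), there are monic polynomials $F_j$ over $k[v^{\pm1}]$ with $F_j(z_j)\in\fa$. After squaring them, we have $F_j(z_j)\in\fa^2$. Now choose $f_1,\dots,f_l\in cZ\cap\fa^2$ that generate the ideal $\fa^2$, and that include $\chi(b_0)-v$ and the product of each $F_j(z_j)$ with a power of $v$. Set
\[
P:=k[v,f_1,\dots,f_l]=k[\chi(b_0),f_1,\dots,f_l]\subset Z.
\]
Each $z_j$ is integral over $P[1/v]$, so $R$ and $\Gamma$ are finite $P[1/v]$-modules. Pick generators $\gamma_i$ of the latter module. After multiplying them all by a high power of $v$, the module
\[
\cO:=P+\sum_iP\gamma_i
\]
is a subalgebra of $\Gamma$. It is finite over $P$, and $\cO[1/v]=\Gamma$.

\begin{lem}\label{lem:conductor}
There exist $N\ge1$ and a subalgebra $B_1\subset A$, generated by $b_0$ and finitely many elements of $\fa^2\Gamma$, that contains the ideal $\fc:=\sum_if_i^N\cO$ of $\cO$.
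\end{lem}
\begin{proof}
Set $\delta:=d^2$. Let $\xi_1,\dots,\xi_\delta$ be an $R$-basis of $\Gamma$, and $\varphi_1,\dots,\varphi_\delta\colon\Gamma\to R\subset\Gamma$ the dual basis. Since $\Gamma$ is Azumaya, we have $\Gamma\otimes_R\Gamma^{\mathrm{op}}=\operatorname{End}_R(\Gamma)$. We can thus write
\[
\varphi_j(y)=\sum_\nu a_{j\nu}\,y\,a'_{j\nu},\qquad a_{j\nu},a'_{j\nu}\in\Gamma.
\]
Let $Y$ be the finite set consisting of the $\xi_j$, $a_{j\nu}$, $a'_{j\nu}$ and $\gamma_i$. As $f_i\in cZ$, there is $n\ge1$ with $f_i^nY\subset c\Lambda$ for all $i$. Let $B_1$ be generated by $b_0$, the $f_i$, and the sets $f_i^nY$.

Fix $f\in\{f_1,\dots,f_l\}$. For $y\in B_1$ we have $f^{2n}\varphi_j(y)\in B_1$. Given $\mu\in\Z_{\ge0}^\delta$, apply this to the elements $y=b_0^{\mu_i}f^n\xi_i$ and take a determinant. This gives
\[
f^{3n\delta}\Delta_\mu\in B_1,\qquad\text{where }
\Delta_\mu:=\det\bigl(\varphi_j(b_0^{\mu_i}\xi_i)\bigr)_{i,j}\in R.
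\]
Applying $1+sL_{b_0}$ to all the vectors $b_0^{\mu_i}\xi_i$ multiplies their determinant by $\det(1+sL_{b_0})$. Comparing coefficients of $s^d$, we find
\[
\chi(b_0)\,\Delta_\mu=\sum_{J\subset\{1,\dots,\delta\},\ \#J=d}\Delta_{\mu+\mathbf{1}_J}.
\]
Since $\Delta_0=1$, the span of the $\Delta_\mu$ contains $k[\chi(b_0)]$. As the $f_i$ lie in $B_1$, it follows that $f^{3n\delta}P\subset B_1$. Multiplying by $f^n$ and by the $f^n\gamma_i$, we get $f^N\cO\subset B_1$ with $N:=3n\delta+n$.
\end{proof}

The ideal $\fb:=(f_1^N,\dots,f_l^N)\subset R$ is contained in $\fa^2$ and has radical $\fa$. Moreover, $\fc[1/v]=\fb\Gamma$.

\begin{lem}\label{lem:marker}
There exists $\e\in Z\cap\fa$ such that $\e(\cO\cap\fb\Gamma)\subset B_1$, and $\e\notin\fp_q^2R_{\fp_q}$ for all $q$.
\end{lem}
\begin{proof}
As $\fp_q\ne0$, Nakayama's lemma gives an element of $\fp_q$ outside $\fp_q^2R_{\fp_q}$. The Chinese remainder theorem then gives $\e_0\in\fa$ with the second property. This property is unaffected by multiplication by the unit $v$, so we may assume $\e_0\in Z\cap\cO$.

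The $P$-module $\cO\cap\fb\Gamma$ is finitely generated and lies in $\fc[1/v]$. Hence $v^n(\cO\cap\fb\Gamma)\subset\fc$ for some $n$. Since $\fc\subset B_1$ is an ideal of $\cO$, we can take $\e:=v^n\e_0$.
\end{proof}

\subsection{The subalgebra}
We now realize Example~\ref{exam:model} modulo $\fb$. Its indices $0$ and $3$ are identified, and the factor $\e$ keeps track of the passage from one to the other.

\begin{proof}[Proof of Theorem~\ref{thm:azumaya}]
By~(a), the ring $R/\fb$ is a product indexed by $Q$, with idempotents that we denote by $e_q$. Lift the matrix units $e_{ij}$ from $\Gamma/\fa^2\Gamma$ to $\Gamma/\fb\Gamma$, and pick representatives $E^q_{ij}\in\Gamma$ of the elements $e_qe_{ij}$. Let $\tau=c^L$ be a positive power of $v$ such that all $\tau E^q_{ij}$ lie in $c\Lambda\cap\cO$. For $g=(g_q)\in tD$, set
\[
[g]_{ij}:=\sum_qg_q(\tau)E^q_{ij}\in c\Lambda\cap\cO.
\]
Write $D':=k[c]^Q$, and let $\iota\colon D\to D'$ be the injection given by $t\mapsto\tau$. The algebra $D'$ maps naturally to $R/\fb$, and
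\begin{equation}\label{equ:lift}
[g]_{ij}\equiv\iota(g)e_{ij}\pmod{\fb\Gamma}.
\end{equation}
Since $d\ge3$, we may define $B\subset A$ as the subalgebra generated by $B_1$ and
\[
[u_i]_{ii},\qquad [t]_{i0},\qquad \e[g]_{0i}\qquad(i=1,2,\ g\in G_i).
\]
We claim that, for $w\in tD$,
\begin{equation}\label{equ:claim}
\e\tau[w]_{00}\in B\iff w\in W.
\end{equation}
For $z:=\e\tau[w_0]_{00}$ we have $\tau^mz=\e\tau[t^mw_0]_{00}$, so the theorem follows from~\eqref{equ:claim} and Proposition~\ref{prop:machine}.

First suppose $w=\sum_{i}\sum_{g\in G_i}p_{i,g}(u_i)g$. By~\eqref{equ:lift}, the element
\[
\tau[w]_{00}-\sum_{i,g}[g]_{0i}\;p_{i,g}([u_i]_{ii})\;[t]_{i0}
\]
lies in $\cO\cap\fb\Gamma$. Its product with $\e$ lies in $B_1$ by Lemma~\ref{lem:marker}, so $\e\tau[w]_{00}\in B$.

For the converse, reduce modulo $\fa^2\Gamma$. All generators of $B_1$ other than $b_0$ vanish. The image of $B$ in $M_d(R/\fa^2)$ is thus generated by
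\[
c^Me_{11},\qquad \iota(u_i)e_{ii},\qquad \tau e_{i0},\qquad \e\iota(g)e_{0i}\qquad(i=1,2,\ g\in G_i),
\]
and we have $\e^2=0$ in $R/\fa^2$. A nonempty word in these matrices with a nonzero $(0,0)$ entry must start with some $\e\iota(g)e_{0i}$, continue with diagonal generators at the index $i$, and end with $\tau e_{i0}$. The $(0,0)$ entries of elements of $B$ therefore lie in the image of $k+\e\tau W'$, where
\[
W':=k[c]\,\iota(G_1)+\iota(k[u_2]G_2)\subset D'.
\]

If $\e\tau[w]_{00}\in B$, we get $\e\tau(\iota(w)-w')=\alpha$ in $R/\fa^2$, for some $w'\in W'$ and $\alpha\in k$. Reduction modulo $\fa$ shows that $\alpha=0$. Nonzero polynomials in $c$ are units in $R_{\fp_q}$, and $\e\notin\fp_q^2R_{\fp_q}$. Hence every component of $\iota(w)-w'$ vanishes, and $\iota(w)\in W'$.

Finally, consider the projection $D'\to\iota(D)$ that deletes the monomials whose exponent is not divisible by $L$. It is $\iota(D)$-linear, and it maps the diagonal copy of $k[c]$ to $k[\tau]=\iota(k[u_1])$. It therefore maps $W'$ to $\iota(W)$, and we conclude that $w\in W$.
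\end{proof}

\subsection{Existence of split curves}
It remains to check the hypotheses of Theorem~\ref{thm:azumaya} in the cases of interest.

\begin{proof}[Proof of Theorem~C(ii)]
We use the following facts about a finitely generated prime PI algebra $A$; see~\cite[\S\S13.6, 13.9, 13.10]{MR01}. Its trace ring $\Lambda\supset A$ has the same central simple ring of fractions as $A$, and is finite over its center $Z$. The ring $Z$ is a finitely generated domain of dimension $\GK A$. Moreover, $A$ contains a nonzero ideal of $\Lambda$.

This ideal generates the unit ideal of the ring of fractions, so it contains a nonzero element $c\in Z$. After replacing $c$ by a multiple, we may assume that $c\notin k$, and that $\Gamma=\Lambda[1/c]$ is free and Azumaya over $R=Z[1/c]$. The $k(c)$-algebra $R\otimes_{k[c]}k(c)$ is finitely generated of dimension $\GK A-1\ge1$, so it has infinitely many maximal ideals. They contract to distinct primes $\fp\subset R$ such that $\dim R/\fp=1$ and $c$ is transcendental modulo $\fp$. As $k$ is algebraically closed, these are split curves by Tsen's theorem, and Theorem~\ref{thm:azumaya} applies.
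\end{proof}

If $A$ is a domain with $\GK A\le1$ and $k$ is algebraically closed, then Tsen's theorem gives $d=1$. The last assertion of Theorem~C is thus a consequence of~(i) and~(ii).

\begin{proof}[Proof of Theorem~B(ii)]
By~\cite{Zas54}, the domain $U(\fg)$ is finite over its center, and its PI degree $d$ is a power of $p$. As $\fg$ is not abelian, we have $d\ge p\ge3$ and $\GK U(\fg)=\dim\fg\ge2$. Now apply Theorem~C(ii).
\end{proof}

\begin{proof}[Proof of Theorem~A(i) for $p>0$]
By~\cite{Rev73}, $A_n(k)$ is free and Azumaya of degree $d=p^n\ge3$ over its center $Z$, which is the polynomial ring in $X_i:=x_i^p$ and $Y_i:=\partial_i^p$. Take $A=\Lambda=A_n(k)$ and $c=X_1$. For $j\ge1$, set
\[
\fp_j:=(Y_1-X_1^{pj},\ X_2,Y_2,\ \dots,\ X_n,Y_n)\subset Z.
\]
Let $A_n(k)$ act on $k[x_1,\dots,x_n]/(x_2^p,\dots,x_n^p)$ in the usual way, except that $\partial_1$ acts as $\partial/\partial x_1+x_1^{pj}$. The two summands commute, so $Y_1$ acts as $X_1^{pj}$. This module is therefore killed by $\fp_j$, and it is free of rank $d$ over $Z/\fp_j=k[X_1]$. A central simple algebra of degree $d$ with a module of dimension $d$ is split. Thus the $\fp_jR$ are split curves, and Theorem~\ref{thm:azumaya} applies.
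\end{proof}

\section{Algebras of PI degree two}\label{sec:two}
A finitely generated prime PI algebra $A$ of PI degree at most two embeds in $M_2(K)$ for some field $K\supset k$, and hence in $M_2(S)$ for a finitely generated commutative algebra $S$. Theorem~C(i) therefore follows from the next result. So does Theorem~A(ii), since $A_1(k)$ has PI degree two when $p=2$.

\begin{thm}\label{thm:two}
Let $S$ be a finitely generated commutative algebra. The subalgebra membership problem for $M_2(S)$ is decidable, and every finitely generated subalgebra of $M_2(S)$ is undistorted.
\end{thm}

Let $B\subset M_2(S)$ be generated by $a_1,\dots,a_r$, and let $I\subset B$ be the two-sided ideal generated by all commutators. Let $T\subset S$ be the subalgebra generated by $\tr(g^2)$ and $\det(g^2)$, where $g$ runs through the $a_i$ and the products $a_ia_j$.

\subsection{The square of the commutator ideal}
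We use the Cayley--Hamilton identity and its polarization
\begin{equation}\label{equ:CH}
ab+ba=\tr(a)b+\tr(b)a+\tr(ab)-\tr(a)\tr(b).
\end{equation}

\begin{lem}\label{lem:trace}
The $T$-module $TB$ is finite, and $TI^2=I^2$.
\end{lem}
\begin{proof}
Let $T'\supset T$ be generated by $\tr(g)$ and $\det(g)$, for the same elements $g$ as above. It is finite over $T$, because $\det(g)^2=\det(g^2)$ and $\tr(g)^2=\tr(g^2)+2\det(g)$. By the Cayley--Hamilton identity and~\eqref{equ:CH}, the products $a_{i_1}\cdots a_{i_l}$ with $i_1<\dots<i_l$ span $T'B$ over $T'$. This proves the first assertion.

For $a,b,g\in B$, let $\psi(g,a,b)$ be the class of $\tr(g)[a,b]$ in the $B$-bimodule $M_2(S)/I$. The identities
\[
\tr(g)[g,b]=[g^2,b],\qquad \tr(g)[a,b]+\tr(a)[g,b]=[ga+ag,b]
\]
show that $\psi$ is alternating, and in particular invariant under cyclic permutations. Further, a commutator $c$ has trace zero, so~\eqref{equ:CH} gives
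\begin{equation}\label{equ:tracecomm}
\tr(g)c+\tr(gc)=gc+cg\in I.
\end{equation}

First assume that $k$ does not have characteristic two. Let $c=[a,b]$ and $c'$ be commutators of elements of $B$. The linear form $y\mapsto\tr(c'y)$ and the alternating trilinear form $\tr([y_1,y_2]y_3)$ both descend to $M_2(S)/S$. This is a free module of rank three, so their exterior product vanishes. Evaluating it at $(a,b,g,y)$ for all $y$, and using that the trace pairing is perfect, we get
\[
\tr(gc)\,c'=[b,g]\tr(ac')+[g,a]\tr(bc')+[a,b]\tr(gc').
\]
By~\eqref{equ:tracecomm}, the left-hand side is congruent to $-\tr(g)cc'$ modulo $I^2$. By~\eqref{equ:tracecomm} and the cyclic invariance of $\psi$, so is each of the three terms on the right. Hence $2\tr(g)cc'\in I^2$.

The products $cc'$ generate $I^2$ as an ideal, since $cyc'=cc'y+c[y,c']$. Thus $I^2$ is stable under multiplication by $\tr(g)$ for every $g\in B$. It is then also stable under $\det(g)=\frac12(\tr(g)^2-\tr(g^2))$.

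Now assume that $k$ has characteristic two, and let $c=[a,b]$. The map $\psi$ is a derivation in its last variable, and hence in its first. Therefore
\[
\tr(g^2)c\equiv\tr(g)(gc+cg)=\tr(g)[g,c]=[g^2,c]\equiv0\pmod I.
\]
Set $\gamma:=g^2$. By~\eqref{equ:tracecomm}, the scalar $\tr(\gamma c)$ also lies in $I$. Multiplying~\eqref{equ:tracecomm} for $\gamma$ on the left by $\gamma$, and using the Cayley--Hamilton identity, we find
\[
\det(\gamma)c=\gamma c\gamma-\tr(\gamma c)\gamma\in I.
\]
Thus $TI=I$, which implies $TI^2=I^2$.
\end{proof}

\subsection{Reduction to commutative algebra}
Set $\Lambda:=TB$ and $\fn:=TI$. Then $\fn$ is an ideal of $\Lambda$, and Lemma~\ref{lem:trace} gives
\[
\fn^2=I^2\subset B.
\]
The quotient $\bar\Lambda:=\Lambda/\fn$ is a finitely generated commutative algebra, and $\fn/\fn^2$ is a finite module over $\bar\Lambda\otimes_k\bar\Lambda$. Let $\bar B\subset\bar\Lambda$ be the image of $B$.

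The ideal $B\cap\fn$ of $B$ is generated by a finite set $\mathcal{R}$, consisting of the $[a_i,a_j]$ and of lifts of a finite set of defining relations of the commutative algebra $\bar B$. Its image in $\fn/\fn^2$ is therefore the $\bar B\otimes_k\bar B$-submodule $M'$ generated by $\mathcal{R}$. Since $\fn^2\subset B$, we have
\begin{equation}\label{equ:criterion}
f\in B\iff f+\fn^2\in M',\qquad\text{for } f\in\fn.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We first describe the algorithm. Generators of the $T$-module $\Lambda$ are found by starting from $1$ and multiplying by the $a_i$ on both sides until the $T$-span stops growing. The process ends because $\Lambda$ is Noetherian, and Lemma~\ref{lem:comm}(i) detects when it does. Starting instead from the $[a_i,a_j]$, we find generators of $\fn$, and hence of $\fn^2$. Lemma~\ref{lem:comm}(i) then yields presentations of these $T$-modules. Together with the multiplication table of $\Lambda$, they give presentations of $\bar\Lambda$ and $\fn/\fn^2$, and then the set $\mathcal{R}$.

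Given $f\in M_2(S)$, test whether $f\in\Lambda$, and whether its class lies in $\bar B$. If either test fails, then $f\notin B$. Otherwise, subtract from $f$ an element of $B$ with the same class, and apply~\eqref{equ:criterion}. All three tests are instances of Lemma~\ref{lem:comm}(i).

To bound the distortion, we follow the same steps using Lemma~\ref{lem:comm}(ii). Let $f\in B$ have entries of degree at most $m$. Then $f$ has degree $O(m)$ in the $T$-module $\Lambda$. Its class thus has degree $O(m)$ in $\bar\Lambda$, and hence in $\bar B$. So there is $f_1\in B$ with $\deg_Bf_1=O(m)$ and $f-f_1\in B\cap\fn$.

The entries of $f-f_1$ have degree $O(m)$, so this element has degree $O(m)$ in the $T$-module $\fn$. Its class thus has degree $O(m)$ in $\fn/\fn^2$, and hence in $M'$. So there is $f_2\in B$ with $\deg_Bf_2=O(m)$ and $f_3:=f-f_1-f_2\in I^2$. The entries of $f_3$ again have degree $O(m)$.

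Finally, let $\tilde B$, $\tilde I$ and $\tilde T$ be the analogues of $B$, $I$ and $T$ for $r$ generic $2\times2$ matrices. By Lemma~\ref{lem:trace}, $\tilde I^2$ is a finite $\tilde T$-module. Fix generators of it. They specialize to generators of the $T$-module $I^2$, and $f_3$ is a combination of these with coefficients of degree $O(m)$ in $T$. Thus $f_3$ is the specialization of an element of $\tilde I^2\subset\tilde B$ whose entries have degree $O(m)$. The algebra $\tilde B$ is graded by the degree of the entries, so this element is a noncommutative polynomial of degree $O(m)$ in the generic matrices. Hence $\deg_Bf_3=O(m)$, and $\deg_Bf=O(m)$.
\end{proof}

\begin{thebibliography}{KRW90}

\bibitem[AL88]{AL88}
J.~Apel and W.~Lassner.
\emph{An extension of Buchberger's algorithm and calculations in enveloping fields of Lie algebras}.
J. Symbolic Comput. 6 (1988), 361--370.

\bibitem[BO11]{BO11}
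Y.~Bahturin and A.~Olshanskii.
\emph{Filtrations and distortion in infinite-dimensional algebras}.
J. Algebra 327 (2011), 251--291. arXiv:1002.0015.

\bibitem[Con72]{Con72}
J.~H.~Conway.
\emph{Unpredictable iterations}.
Proceedings of the Number Theory Conference (Boulder, 1972), 49--52.

\bibitem[DF04]{DF04}
V.~Drensky and E.~Formanek.
\emph{Polynomial identity rings}.
Birkh\"auser, Basel, 2004.

\bibitem[FHL81]{FHL81}
E.~Formanek, P.~Halpin, and W.-C.~W.~Li.
\emph{The Poincar\'e series of the ring of $2\times2$ generic matrices}.
J. Algebra 69 (1981), 105--112.

\bibitem[KRW90]{KRW90}
A.~Kandri-Rody and V.~Weispfenning.
\emph{Non-commutative Gr\"obner bases in algebras of solvable type}.
J. Symbolic Comput. 9 (1990), 1--26.

\bibitem[KS95]{KS95}
O.~G.~Kharlampovich and M.~V.~Sapir.
\emph{Algorithmic problems in varieties}.
Internat. J. Algebra Comput. 5 (1995), 379--602.

\bibitem[MR01]{MR01}
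J.~C.~McConnell and J.~C.~Robson.
\emph{Noncommutative Noetherian rings}.
Grad. Stud. Math. 30, Amer. Math. Soc., Providence, 2001.

\bibitem[Min61]{Min61}
M.~L.~Minsky.
\emph{Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines}.
Ann. of Math. (2) 74 (1961), 437--455.

\bibitem[Raz74]{Raz74}
Yu.~P.~Razmyslov.
\emph{The Jacobson radical in PI-algebras}.
Algebra i Logika 13 (1974), 337--360.

\bibitem[Rev73]{Rev73}
P.~Revoy.
\emph{Alg\`ebres de Weyl en caract\'eristique $p$}.
C. R. Acad. Sci. Paris S\'er. A 276 (1973), 225--228.

\bibitem[SS88]{SS88}
D.~Shannon and M.~Sweedler.
\emph{Using Gr\"obner bases to determine algebra membership, split surjective algebra homomorphisms determine birational equivalence}.
J. Symbolic Comput. 6 (1988), 267--273.

\bibitem[Umi93]{Umi93}
U.~U.~Umirbaev.
\emph{Some algorithmic questions concerning associative algebras}.
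Algebra and Logic 32 (1993), 244--255.

\bibitem[Umi16]{Umi16}
U.~U.~Umirbaev.
\emph{Algorithmic problems for differential polynomial algebras}.
J. Algebra 455 (2016), 77--92. arXiv:1509.07230.

\bibitem[Zas54]{Zas54}
H.~Zassenhaus.
\emph{The representations of Lie algebras of prime characteristic}.
Proc. Glasgow Math. Assoc. 2 (1954), 1--36.

\end{thebibliography}

\end{document}
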